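\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1cm]{caption}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\pmax}{p_\mathrm{max}}
\newcommand{\wmax}{w_\mathrm{max}}
\newcommand{\Ip}{\mathcal{I}^+}
\newcommand{\In}{\mathcal{I}^-}
\newcommand{\Igreedy}{\widetilde{\mathcal{I}}}
\newcommand{\Iopt}{\mathcal{I}^*}

\title{A Pigeonhole Proof for Bounded Knapsack with Small Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Xu proved that \emph{bounded knapsack} with $n$ item types can be solved in $\tO(n+M^{5/2})$ randomized time, where $M$ is the smaller of the maximum weight and the maximum profit. Their proof, and the proofs of the faster bounds known to us, rely on theorems from additive combinatorics. We give a short proof that needs only the pigeonhole principle and a symmetry argument. It yields:
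\begin{itemize}
\item A deterministic $O(n\log n+M^2\log M)$-time algorithm for bounded knapsack, which implies the bound of He and Xu.
\item Their item reduction theorem: in $\tO(n+M)$ time one can find $O(M\log^2M)$ items outside which some optimal solution agrees with the greedy one.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of \emph{bounded knapsack} consists of a capacity $W$ and $n$ item types. Type $i$ has weight $w_i$ and profit $p_i$, and comes in $m_i$ copies; all these numbers are positive integers. The task is to pack copies of total weight at most $W$ with the largest possible total profit. \emph{0-1 knapsack} is the case in which every $m_i$ is $1$. We write $\wmax$ and $\pmax$ for the largest weight and profit, and charge unit time for an arithmetic operation.

Polak, Rohwedder and W\k{e}grzycki~\cite{PRW} solved the problem in time $O(n+\min\{\wmax,\pmax\}^3)$. The theorem that we reprove is the following improvement by He and Xu~\cite[Theorems 8 and 9]{HX}: \emph{bounded knapsack has a randomized algorithm that is correct with high probability and runs in time $\tO(n+\min\{\wmax,\pmax\}^{5/2})$.} Here $\tO$ suppresses polylogarithmic factors. Table~\ref{table} lists the related bounds and the tools behind them.

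\begin{table}[!htbp]\centering
\begin{tabular}{|c|c|c|}
\hline
Running time & Reference & Main combinatorial tool\\
\hline
$O(n+M^3)$ & \cite{PRW} & pigeonhole\\
\hline
$\tO(n+M^{5/2})$, randomized & \cite{HX} & Erd\H{o}s--Graham theorem \cite{EG}\\
\hline
$\tO(n+M^{12/5})$ & \cite{CLMZ} & dense subset sums \cite{BW}\\
\hline
$\tO(n+M^2)$ & \cite{Bri} & dense subset sums \cite{BW}\\
\hline
$O(n+M^2\log^4M)$, 0-1 only & \cite{Jin} & dense subset sums \cite{BW}\\
\hline
$O(n+M^2\log^3M)$ & \cite{Vau} & Kneser's theorem, popular pair sums\\
\hline
$\tO(n+M^{1.961})$, randomized & \cite{Zhou} & lattice recursion, fast $(\min,+)$-convolution\\
\hline
$O(n\log n+M^2\log M)$ & \textbf{this paper} & pigeonhole\\
\hline
\end{tabular}
\caption{Algorithms for bounded knapsack, with $M=\Theta(\min\{\wmax,\pmax\})$.}
\label{table}
\end{table}

\paragraph{Remark on the closest works.}
The simplest earlier proof of a subcubic bound that we know is Vaughn's~\cite{Vau}, which streamlines Bringmann's~\cite{Bri}. It rests on a lemma saying that two large multisets have a common subset sum. To prove that lemma, it obtains an arithmetic progression from Kneser's theorem, realizes the progression in the first multiset through popular pair sums, and hits it with the second multiset by a divisibility argument. The algorithm then reduces the instance to $O(M^2)$ items and cuts these into $O(\log^2M)$ parts.

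Our proof differs in two ways. 1)~We prove the common subset sum lemma directly, with no progressions, divisors or logarithmic losses (Lemma~\ref{lem:sums}). 2)~We need neither the preliminary reduction nor the partition into parts. One scan for each power of two orders the weight classes, and the dynamic program takes each class whole (Theorem~\ref{thm:levels}).

The surrounding framework is borrowed. Exchanges against the greedy solution come from~\cite{EW,PRW}, and we break ties and treat profits as in~\cite{Vau}. The case distinction in the proof of Theorem~\ref{thm:levels} is due to Chen, Lian, Mao and Zhang~\cite{CLMZ}, as is the idea of processing weight classes with a growing table. Jin~\cite{Jin} used levels like ours for all but $\tO(\sqrt M)$ of the classes, and Chan and He~\cite{CH} used a similar trade-off for unbounded knapsack. Scanning the items with a threshold on the copies of each weight appears in~\cite{HX}.

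\paragraph{The exchange argument.}
From now on an \emph{item} is a single copy. List the items by non-increasing efficiency $p_i/w_i$, keeping the copies of a type together, so that the list is stored as $n$ runs. We assume that the items do not all fit. The \emph{greedy solution} $\Igreedy$ is the longest prefix that fits. Let $\Iopt$ be the optimal solution whose indicator vector is lexicographically largest. An item is \emph{flipped} if it lies in exactly one of $\Igreedy$ and $\Iopt$.

The end of the greedy prefix cuts the list into two \emph{sides}: $\In=\Igreedy$, and the rest $\Ip$. We read each side \emph{outward}, starting at the cut. To treat both parameters at once, we give each item a \emph{size} and a \emph{value}:
\[
(\text{size},\text{value})=(w_i,p_i)\ \text{ if }\wmax\le\pmax,
\qquad
(\text{size},\text{value})=(p_i,-w_i)\ \text{ otherwise}.
\]
Let $M\ge2$ be the least power of two that bounds all sizes, so $M\le2\min\{\wmax,\pmax\}$. A \emph{class} consists of all items of one size on one side. The next lemma is standard.

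\begin{lemma}\label{lem:exchange}\leavevmode
\begin{enumerate}[(a)]
\item The total sizes of the flipped items on the two sides differ by less than $M$.
\item Let $X$ be a set of items on one side and $Y$ a set of flipped items. Suppose that either no item of $X$ is flipped and $Y$ lies beyond all of $X$ on the same side, or all of $X$ is flipped and $Y$ lies on the other side. Then no nonempty subsets of $X$ and $Y$ have equal total size.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We must compare the total sizes of $\Igreedy$ and $\Iopt$. Neither has room for an item of weight $\wmax$, so their weights differ by less than $\wmax$. Also, $\Igreedy$ together with the next item is a prefix heavier than $\Iopt$, hence more profitable than $\Iopt$. So the profits differ by less than $\pmax$.

(b) In each case one of $X,Y$ is disjoint from $\Iopt$, the other is contained in $\Iopt$, and the former precedes the latter in the list. Exchanging subsets of equal size would neither raise the weight nor lower the profit of $\Iopt$, and would make it lexicographically larger.
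\end{proof}

Applying (b) to two single items shows that \emph{the flipped items of a class are its first few, in outward order.}

\paragraph{Overview of our results.}
A known update adds a whole class to a dynamic programming table in time linear in the table's length. There are up to $2M$ classes and the length can be $\Theta(M^2)$, which explains the cubic bound.
\begin{itemize}
\item In Section~\ref{sec:main} we show that, for every $k$, all but $O(k)$ classes fit together in a table of length $O(M^2/k)$. Each power of two $k$ then costs $O(M^2)$ time. This section completes the proof of the theorem of He and Xu.
\item In Section~\ref{sec:reduction} we deduce their item reduction theorem, which our algorithm does not need.
\end{itemize}

\section{Bounded Knapsack in $O(n\log n+M^2\log M)$ Time}\label{sec:main}

\paragraph{A structural result for ordering the classes.}
The algorithm applies the following theorem with $u=M$ and $T$ a whole side. Smaller $u$ occur only in Section~\ref{sec:reduction}.

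\begin{theorem}\label{thm:levels}
Let $u\le M$ be a power of two, and let $T$ be a union of classes on one side, with item sizes at most $u$. Given the sorted list, in $O((n+M)\log M)$ time one can assign each class of $T$ a \emph{level} in $\{1,2,4,\dots,u\}$ so that for every $k$ in this set:
\begin{enumerate}[(a)]
\item fewer than $2k$ classes have level $k$;
\item the flipped items in classes of level at least $k$ have total size at most $322\,uM/k$.
\end{enumerate}
\end{theorem}

We first prove the lemma on common subset sums. Versions with extra logarithmic factors appear in~\cite{CLMZ,Bri,Vau}, and it is related to the theorems of Szemer\'edi~\cite{Sze} and Olson~\cite{Ols} on zero-sum subsets of groups. We write $\Sigma A$ for the sum of a multiset $A$, and regard repeated elements as distinct objects.

\begin{lemma}\label{lem:sums}
Let $h,\ell,r$ and $u\le M$ be positive integers with $h\ge2\ell$ and $h\ell\ge8rM$. Let $X$ be a multiset of $2h$ integers in $[1,u]$, in which no number occurs more than $r$ times. Let $Y$ be a multiset of integers in $[1,M]$ with $\Sigma Y\ge2\ell u+M$. Then $X$ and $Y$ have nonempty subsets with equal sums.
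\end{lemma}

The usual pigeonhole argument~\cite{EW,PRW} walks up by elements of $X$ and down by elements of $Y$ until a position repeats. We also count the positions one step off the walk. A repetition then comes much sooner, but its equation has one element of $X$ on the wrong side. A second such equation will cancel that element. We have not seen this argument elsewhere.

\begin{proof}
Suppose there are no such subsets. Split $Y$ into $Y_1$ and $Y_2$, each with sum at least $\ell u$. A \emph{triple} $(a,b,A)$ consists of two different elements $a,b$ of $X$ and a set $A$ containing half of the other $2h-2$ elements. Call it \emph{good for $Y_c$} if
\begin{equation}\label{eq:good}
a+\Sigma A'=b+\Sigma Y'\qquad\text{for some nonempty $A'\subseteq A$ and some $Y'\subseteq Y_c$.}
\end{equation}
We claim that, for each $c\in\{1,2\}$, more than half of all triples are good for $Y_c$.

The claim finishes the proof. Let $\bar A=X\setminus(A\cup\{a,b\})$. The map $(a,b,A)\mapsto(b,a,\bar A)$ permutes the triples, so some triple is good for $Y_1$ while its image is good for $Y_2$. Add the two equations~\eqref{eq:good}. The terms $a$ and $b$ cancel, and since $A\cap\bar A=\emptyset$ and $Y_1\cap Y_2=\emptyset$, we are left with nonempty subsets of $X$ and $Y$ that have equal sums. This is a contradiction.

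To prove the claim, fix an order of $Y_c$ and take any order $x_1,\dots,x_{2h}$ of $X$. For $1\le i\le\ell$, let $P_i$ be the shortest prefix of $Y_c$ with sum at least $x_1+\dots+x_{i-1}$, and put
\[
z_i=x_1+\dots+x_{i-1}-\Sigma P_i\ \in\ (-M,0].
\]
Give each pair $(i,j)$ with $1\le i\le\ell<j\le h+1$ the label $z_i+x_j\in(-M,M]$. There are $\ell(h+1-\ell)>4rM$ pairs and at most $2M$ labels. Call a pair \emph{last} if no pair with a larger $i$ has the same label. The last pairs with a given label agree in $i$, hence in the number $x_j$, so there are at most $r$ of them. Thus fewer than half of the pairs are last.

If $(i,j)$ is not last, then $z_i+x_j=z_{i'}+x_{j'}$ for some pair $(i',j')$ with $i'>i$. That is,
\[
x_i+(x_{i+1}+\dots+x_{i'-1}+x_{j'})=x_j+\Sigma(P_{i'}\setminus P_i).
\]
Here $j'\ne j$, since otherwise cancelling $x_j$ would give equal subset sums. So the triple
\[
\bigl(x_i,\ x_j,\ \{x_1,\dots,x_{h+1}\}\setminus\{x_i,x_j\}\bigr)
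\]
is good for $Y_c$. Now choose the order of $X$ and the pair $(i,j)$ independently and uniformly at random. This triple is then uniform among all triples, and it is good with probability greater than $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Fix a power of two $k\le u$ and put $r=\lceil256M/k^2\rceil$, which is also a power of two. Scan $T$ outward, \emph{accepting} each item unless $r$ items of its class have already been accepted. Stop when $rk-1$ items are accepted or $T$ runs out. \emph{Mark} the classes that have $r$ accepted items. Fewer than $k$ classes are marked. A run of copies is handled in one step, so the scan takes $O(n+M)$ time.

We bound the total size of the flipped items in unmarked classes. Each such item was either accepted or lies beyond the stopping point.

If $r=1$, no accepted item is in an unmarked class. If $r>1$, fewer than $rk=256M/k$ items are accepted. Either way, items of the first kind contribute at most $256\,uM/k$.

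Let $Z$ be the set of flipped items of $T$ beyond the stopping point. If $Z$ is nonempty, then $rk-1$ items were accepted. Among them is a set $X$ of $rk/2$ items that are all unflipped or all flipped. In the first case let $Y=Z$, and in the second let $Y$ consist of the flipped items on the other side. By Lemma~\ref{lem:exchange}(b), no nonempty subsets of $X$ and $Y$ have equal total size. The integers $h=rk/4$ and $\ell=32M/k$ satisfy $h\ge2\ell$ and $h\ell=8rM$, so Lemma~\ref{lem:sums} shows that $Y$ has total size less than $2\ell u+M$. In both cases, using Lemma~\ref{lem:exchange}(a) in the second, $Z$ has total size less than $2\ell u+2M\le66\,uM/k$. The two contributions add up to at most $322\,uM/k$.

Run this scan for $k=1,2,4,\dots,u$. The level of a class is the largest of these $k$ for which the scans $1,2,4,\dots,k$ all leave it unmarked; the scan for $k=1$ marks nothing. Part (b) follows from the bound above. A class of level $k<u$ is marked by the scan for $2k$, and $T$ has at most $u$ classes altogether, which gives (a).
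\end{proof}

\paragraph{Main algorithm.}
Flipping the first $x$ items of a class $C$ changes the total size of $\Igreedy$ by $x\,d_C$, where $d_C$ is the item size of $C$, negated if $C\subseteq\In$. Let $Q_C(x)$ be the change in total value. Within a class, a more efficient item has a larger value. So on $\Ip$ we add the most valuable items first, and on $\In$ we remove the least valuable first. Hence $Q_C$ is concave, and we can use the standard update for equal-size items~\cite{KP,AT,PRW}.

\begin{fact}[Concave convolution]\label{fact:concave}
Given $g_1,\dots,g_N\in\mathbb{Z}\cup\{-\infty\}$ and a concave sequence $Q(0),\dots,Q(N')$ with $N'<N$, the numbers $\max_j\,(g_j+Q(t-j))$ for $t=1,\dots,N$, together with maximizers, can be computed in $O(N)$ time.
\end{fact}

\noindent To see this, replace $-\infty$ by a very negative number and extend $Q$ to $\mathbb{Z}$ by steep linear pieces. By concavity, for $j<j'$ the advantage of $j'$ over $j$ is non-decreasing in $t$, so the SMAWK algorithm~\cite{SMAWK} applies. One can also solve the middle $t$ by brute force and recurse on both halves, splitting the range of $j$ at the smallest maximizer. This takes $O(N\log N)$ time, which is ample for the theorem of He and Xu.

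\begin{algorithm}[!htbp]
\caption{Algorithm for bounded knapsack}
\label{alg}
\begin{algorithmic}[1]
\State Sort the types, find $\Igreedy$, and apply Theorem~\ref{thm:levels} to each side with $u=M$.
\State Set $f[0]=0$; all other entries are $-\infty$.
\For{$k=M,M/2,\dots,1$}
  \For{each class $C$ of level $k$}
    \State For all $|t|\le L_k:=322M^2/k$ at once, set $f[t]\gets\max_{0\le x\le|C|}\bigl(f[t-x\,d_C]+Q_C(x)\bigr)$.\label{line:update}
  \EndFor
\EndFor
\State Return the most profitable feasible solution represented in $f$.
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg}, every finite entry $f[t]$ represents a set of flips that changes the size of $\Igreedy$ by $t$ and its value by $f[t]$. The weight and profit of the resulting solution can be read off from these two numbers, and the solution itself is recovered from the stored maximizers.

Let $t^*$ and $v^*$ be the changes in size and value that $\Iopt$ makes within the classes processed so far. In round $k$ all these classes have level at least $k$. By Theorem~\ref{thm:levels}(b), $t^*$ is the difference of two numbers in $[0,L_k]$, so $|t^*|\le L_k$. As $\Iopt$ flips an initial segment of each class, induction gives $f[t^*]\ge v^*$ after every update. The final table therefore contains a solution with the same size as $\Iopt$ and at least its value. That solution is feasible and optimal.

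Line~\ref{line:update} needs $Q_C(x)$ only for $x\le2L_k/|d_C|$, and it takes $O(L_k)$ time by Fact~\ref{fact:concave}, applied to each residue of $t$ modulo $|d_C|$ (in reverse order if $d_C<0$). By Theorem~\ref{thm:levels}(a), round $k$ has fewer than $4k$ classes and so costs $O(M^2)$. There are $1+\log_2M$ rounds. Sorting and scanning add $O(n\log n+(n+M)\log M)=O(n\log n+M\log M)$. We have proved:

\begin{theorem}\label{thm:main}
Bounded knapsack can be solved deterministically in $O(n\log n+M^2\log M)$ time, where $M\le2\min\{\wmax,\pmax\}$. In particular, it can be solved in $\tO(n+\min\{\wmax,\pmax\}^{5/2})$ time.
\end{theorem}

\section{Item Reduction in $\tO(n+M)$ Time}\label{sec:reduction}

The main step in the proof of He and Xu is a reduction to $\tO(\wmax)$ candidate items~\cite[Theorem 6]{HX}. It follows from Theorem~\ref{thm:levels} by grouping the sizes into dyadic ranges, as they also do.

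\begin{theorem}\label{thm:reduction}
In $\tO(n+M)$ time one can compute a set of $O(M\log^2M)$ items that contains the symmetric difference of $\Igreedy$ and $\Iopt$.
\end{theorem}

\begin{proof}
For each side and each power of two $u\le M$, apply Theorem~\ref{thm:levels} to the classes with item size in $(u/2,u]$. By part (b), a class of level $k$ has at most $644M/k$ flipped items. These come first in the class, so we keep only its first $644M/k$ items, or all of them if it has fewer. By part (a), each of the $O(\log^2M)$ choices of side, $u$ and $k$ contributes $O(M)$ items.
\end{proof}

\paragraph{Remark on the small $n$ case.}
He and Xu also give a separate $\tO(n^{3/2}M)$-time randomized algorithm for 0-1 knapsack. Theorem~\ref{thm:main} covers this bound when $n\ge M^{2/3}$. For smaller $n$ we have no simplification to offer, and for completeness we restate their argument in the present notation. Update $f$ with one item at a time, in a uniformly random order, keeping only the entries with $|t|\le M+\tau$, where $\tau=M\sqrt{cn\ln n}$ and $c$ is a large constant. At each step, $t^*$ is the sum of a sample without replacement from $n$ numbers in $[-M,M]$, and its mean lies in $(-M,M)$ by Lemma~\ref{lem:exchange}(a). By Hoeffding's inequality~\cite{Hoe}, such a sum is at distance at least $\tau$ from its mean with probability at most $2\exp(-\tau^2/(2nM^2))=2n^{-c/2}$. So $t^*$ stays in the table throughout with high probability, and the dynamic program takes $O(n(M+\tau))$ time.

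\end{document}
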